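# Global convergence with optimal rates for the thin-film equation with gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gnann and Ibrahim proved that small, regular perturbations of the self-similar solution of the thin-film equation with gravity decay like $t^{-1/5}$. We remove the smallness assumption and find the optimal rates. We prove a sharp energy–dissipation inequality for every mass, which shows that every finite-energy weak solution converges at the rate $t^{-1/5}$. If the datum has $k$ finite moments, a shift in space and time improves the rate to $t^{-\min\{k/10,\Lambda\}}$, where $\Lambda\in[31/15,3]$ is an eigenvalue of the linearization. These exponents cannot be improved.

## 1. Introduction and results

Fix $\gamma\ge0$ and a mass $M>0$, and put $\lambda=1/5$. We study

$$h_t+(hh_{yyy})_y-\gamma(h^3h_y)_y=0,\qquad y\in\mathbb R,\tag{1.1}$$

with zero contact angle. Its source-type solution is $t^{-1/5}U(t^{-1/5}y)$, where $U$ is even, is supported in an interval $[-\ell,\ell]$, and solves

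$$U'''-\gamma U^2U'=\lambda x,\quad U>0\ \text{ in }(-\ell,\ell),\qquad U(\pm\ell)=U'(\pm\ell)=0.\tag{1.2}$$

### Previous results

* For $\gamma=1$, Gnann and Ibrahim [GI] work in mass-Lagrangian coordinates. They show that perturbations of $U$ that are small in a weighted $H^6$ norm decay like $t^{-1/5}$ in all weighted Sobolev norms. They leave a gradient-flow theory with optimal rates, and the higher asymptotics, to future work.
* Parsch [P] proves global $L^1$ convergence for a confined thin-film equation with a general second-order term. That term must have a small coefficient $\varepsilon$, the rate loses $O(\varepsilon)$, and his growth hypothesis excludes the term in (1.1).
* For $\gamma=0$, the global rate $t^{-1/5}$ is due to Carrillo and Toscani [CT1]; see [CU, MMS] for convergence in $H^1$. Bukal [Bu] improves these bounds at early and intermediate times. Faster asymptotic rates were found for the linearization [BW] and for solutions close to the profile [G, SW].

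### Setting

Let $\mathcal X_M$ be the set of nonnegative $u\in H^1(\mathbb R)$ with $\int u=M$ and $\sigma[u]:=\int x^2u<\infty$. Define

$$F[u]=\int\Big(\frac12u'^2+\frac\gamma{12}u^4\Big),\qquad E=F+\frac\lambda2\sigma,\qquad \mathcal E[u]=E[u]-E[U],$$

$$P[u]=-uu''+\frac12u'^2+\frac\gamma4u^4,\qquad v=u'''-\gamma u^2u',$$

$$I[u]=\int_{\{u>0\}}uv^2,\qquad D[u]=\int_{\{u>0\}}u(v-\lambda x)^2.$$

We set $I=D=\infty$ unless $u\in H^2(\mathbb R)\cap H^3_{\rm loc}(\{u>0\})$. The condition $u\in H^2$ encodes the zero contact angle. Write $F_*=F[U]$, $\sigma_*=\sigma[U]$ and $P_*=P[U]$, and let $W_2$ be the Wasserstein distance. We shall see that

$$\|u-U\|_{H^1}+\|u-U\|_{L^1}+W_2(u,U)\lesssim\mathcal E[u]^{1/2}.\tag{1.3}$$

An **energy solution** is a function $h\in C((0,\infty);L^1)\cap L^2_{\rm loc}((0,\infty);H^2)$ such that $h(t)\in\mathcal X_M$, $E[h]$ is locally bounded, $I[h]$ is locally integrable, and

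$$h_t=P[h]_{yy},\qquad \frac d{dt}F[h]\le-I[h]\tag{1.4}$$

hold in distributions. It has **datum** $h_0\in\mathcal X_M$ if $h(t)\to h_0$ in $L^1$ as $t\to0$ and $F[h(t)]\le F[h_0]$. We do not claim uniqueness; the results hold for every energy solution. Put

$$u_{y_0,t_0}(t,x)=(t+t_0)^{1/5}\,h\big(t,\,y_0+(t+t_0)^{1/5}x\big).$$

### New results

**Theorem 1 (sharp inequalities).** For every $u\in\mathcal X_M$,

$$I[u]\ge3\lambda F_*\Big(\frac{F[u]}{F_*}\Big)^{8/3},\qquad D[u]\ge2\lambda\,\mathcal E[u]\ge\lambda^2W_2(u,U)^2 .$$

Equality holds for all translates of $U$.

**Theorem 2 (global convergence).**

(a) Every $h_0\in\mathcal X_M$ is the datum of an energy solution.

(b) For every energy solution, $\sigma_0=\lim_{t\to0}\sigma[h(t)]$ exists, and for all $t>0$

$$F[h(t)]\le F_*t^{-3/5},\qquad \mathcal E[u_{0,0}(t)]\le\frac{\sigma_0}{10}\,t^{-2/5}.$$

(c) The source-type solution is the only energy solution that tends weakly to $M\delta_0$ as $t\to0$.

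Translates of the source-type solution give equality in (b). For $\gamma=0$, a version of (c) is in [MMT].

For $g\in H_0^2(-\ell,\ell)$ let $Q(g)=\int(g''^2+\gamma U^2g'^2)$, and define

$$\Lambda=\inf\Big\{Q(g):\ \int g=\int xg=0,\ \int\frac{g^2}U=1\Big\}.\tag{1.5}$$

We prove that $31/15\le\Lambda\le3$ for all $M$ and $\gamma$, and that $\Lambda=3$ when $\gamma=0$.

**Theorem 3 (optimal global rates).** Let $h$ be an energy solution whose datum $h_0$ has centre of mass $y_0$ and satisfies $\int|y|^kh_0<\infty$ for some real $k\ge2$. Put $\nu=\min\{k/10,\Lambda\}$. Then there is $t_0$ such that, as $t\to\infty$,

$$\mathcal E[u_{y_0,t_0}(t)]^{1/2}\lesssim t^{-\nu},\qquad \mathcal E[u_{y_0,0}(t)]^{1/2}\lesssim t^{-\min\{\nu,1\}}.$$

For each $k$, neither exponent can be increased.

Thus compactly supported data of any size converge at the rate $t^{-1}$ after centring, and faster than $t^{-2}$ after a time shift. To our knowledge Theorem 3 is new even for $\gamma=0$.

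The rate also improves in the norms of [GI], namely $|V|_j^2=\sum_{i\le j}\int_{-\ell}^\ell(\ell^2-x^2)^{i+2}(\partial_x^iV)^2$.

**Corollary 4.** Let $\gamma=1$ and let $Y(t,x)$ be the Lagrangian map of a solution from [GI, Theorem 2.2]. There are $y_0,t_0$ such that for every $j$

$$\big|(t+t_0)^{-1/5}(Y(t,\cdot)-y_0)-x\big|_j\lesssim t^{-\Lambda}\qquad(t\to\infty).$$

In particular, the contact lines are at $y_0\pm\ell(t+t_0)^{1/5}+O(t^{1/5-\Lambda})$. The estimate of [GI] gives $\pm\ell t^{1/5}+O(1)$.

Constants depend on $M,\gamma,k$. In statements about a given solution they may also depend on that solution, unless we say otherwise.

## 2. The profile and the pressure

The direct method gives a minimizer $U$ of $E$ on $\mathcal X_M$. It is unique by strict convexity and symmetric nonincreasing by rearrangement. So $\{U>0\}=(-\ell,\ell)$, and for some $\mu$

$$-U''+\frac\gamma3U^3+\frac\lambda2x^2\ge\mu\quad\text{in }\mathcal D'(\mathbb R),\qquad\text{with equality on }(-\ell,\ell).$$

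We have $\ell<\infty$, since otherwise $U''\to\infty$. The inequality excludes positive atoms of $U''$, so $U'(\pm\ell)=0$. Hence $U\in C^\infty[-\ell,\ell]$ solves (1.2).

Moreover $\alpha:=U''(\ell-)>0$, since otherwise $U'''(\ell-)=\lambda\ell$ would make $U$ negative near $\ell$. With the notation

$$d(x)=\ell-|x|,\qquad\Omega=\{|x|>\ell\},$$

we therefore have $U\asymp d^2$ on $(-\ell,\ell)$.

For $u\in\mathcal X_M$ and $f=u-U$, the Euler–Lagrange equation gives

$$\mathcal E[u]=\int\Big(\frac12f'^2+\frac\gamma{12}f^2(u^2+2uU+3U^2)\Big)+\int_\Omega\Big(\alpha+\frac\lambda2(x^2-\ell^2)\Big)u.\tag{2.1}$$

The same computation shows that every even solution of (1.2) is the minimizer for its mass. Thus $U$ is the profile of [Be, GI].

Since $\|f\|_{L^1}=2\int f_-$ and $f_-\in H_0^1(-\ell,\ell)$, identity (2.1) yields the $L^1$ and $H^1$ bounds in (1.3). We also use that, on any half-line $G$,

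$$\sup_Gu^3\le\frac94\int_Gu\int_Gu'^2,\tag{2.2}$$

which follows by integrating $(u^{3/2})'$.

**Lemma 5.** Let $u\in\mathcal X_M$ and $I[u]<\infty$. Then $P=P[u]\in W^{1,1}\cap H^1(\mathbb R)$, $P=0$ on $\{u=0\}$, and $P'=-uv$. Moreover

$$\int P=3F[u],\qquad D[u]=I[u]-6\lambda F[u]+\lambda^2\sigma[u].\tag{2.3}$$

*Proof.* On each component of $\{u>0\}$ we have $P'=-uv\in L^1\cap L^2$, so $P$ has limits at the endpoints. At an infinite endpoint the limit is $0$, because $P\in L^1$. At a finite endpoint $a$ we have $u(a)=u'(a)=0$. A nonzero limit there would force $|u''|\gtrsim1/u\gtrsim1/|x-a|$, contradicting $u''\in L^2$.

Summing over the components gives the first assertions. Integration by parts gives $\int xuv=\int P=3F[u]$, and (2.3) follows. ∎

In particular,

$$P_*(x)=\lambda\int_x^\ell yU\,dy>0\ \text{ on }(-\ell,\ell),\qquad\lambda\sigma_*=3F_*,\qquad E[U]=\tfrac52F_*.$$

## 3. Proof of Theorem 1

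The energy $F$ is not displacement convex. However, in the mass variable it is a quadratic form in $u^{3/2}$. We exploit this on each interval where the pressure is positive.

**Lemma 6.** Let $u\in\mathcal X_M$ with $I[u]<\infty$, and let $(a,b)$ be a component of $\{P>0\}$. Put $m=\int_a^bu$, $z(x)=\int_a^xu$ and $p(z(x))=P(x)$. Then for every $\rho\in\mathcal X_m$ with quantile function $X:(0,m)\to\mathbb R$,

$$\frac43\int_a^bP\,dx\le F[\rho]-\int_0^mp_zX\,dz.\tag{3.1}$$

*Proof.* By Lemma 5, $u>0$ on $(a,b)$, $p\in H_0^1(0,m)$ and $p_z=-v$. Regard $w=u^{3/2}$ as a function of $z$. Since $\partial_z=u^{-1}\partial_x$, we have $w_{zz}=\frac32u^{-5/2}(uu''-\frac12u'^2)$, that is,

$$-\frac23w_{zz}+\frac\gamma4w=p\,w^{-5/3}.$$

Multiply by $\varphi^2/w$ with $\varphi\in C_c^1(0,m)$, and use Picone's inequality $w_z(\varphi^2/w)_z\le\varphi_z^2$:

$$\int_0^mp\,w^{-8/3}\varphi^2\le\int_0^m\Big(\frac23\varphi_z^2+\frac\gamma4\varphi^2\Big).\tag{3.2}$$

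Since $p\ge0$, Fatou's lemma extends this to all $\varphi\in H_0^1(0,m)$.

The right side of (3.1) is continuous in $\rho$ for the norm of $H^1\cap L^1((1+x^2)dx)$. We may therefore assume that $\{\rho>0\}$ is a bounded interval. Take $\varphi=\rho(X)^{3/2}\in H_0^1(0,m)$. Then $X_z=\varphi^{-2/3}$, and the right side of (3.2) equals $3F[\rho]$.

The arithmetic–geometric mean inequality gives $4w^{-2/3}\le w^{-8/3}\varphi^2+3\varphi^{-2/3}$. Hence

$$4\int_a^bP\,dx=4\int_0^mp\,w^{-2/3}\le3F[\rho]+3\int_0^mpX_z,$$

and an integration by parts gives (3.1). ∎

*Proof of Theorem 1.* Suppose $I[u]<\infty$. Apply Lemma 6 with $\rho=\frac mMU$, for which $E[\rho]\le\frac mME[U]$. Since $-p_zX\le\frac\lambda2X^2+\frac1{2\lambda}p_z^2$,

$$\frac43\int_a^bP\le\frac mME[U]+\frac1{2\lambda}\int_a^buv^2.$$

Sum over the components of $\{P>0\}$ and use $3F[u]=\int P\le\int P_+$:

$$4F[u]\le E[U]+\frac1{2\lambda}I[u].\tag{3.3}$$

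By (2.3), this is exactly $D\ge2\lambda\mathcal E$.

Replacing $u$ by $Lu(L\,\cdot)$ multiplies $F$ by $L^3$ and $I$ by $L^8$. The choice $L^3F[u]=F_*$ in (3.3) gives the first inequality of the theorem.

Finally, apply Lemma 6 to $U$ itself, where $p_z=-\lambda X_U$, with an arbitrary $\rho\in\mathcal X_M$. This gives $4F_*\le F[\rho]+\lambda\int X_UX_\rho$. Therefore

$$E[\rho]-\frac\lambda2\int(X_\rho-X_U)^2\ge4F_*-\frac\lambda2\sigma_*=E[U],$$

which says $\mathcal E[\rho]\ge\frac\lambda2W_2(\rho,U)^2$. Equality for $U(\cdot-c)$ follows by direct computation, since there $v=\lambda(x-c)$. ∎

## 4. Proof of Theorem 2

**(a)** We use the minimizing-movement scheme of [JKO, MMS]. For $\bar\rho\in\mathcal X_M$ and $\theta>0$, the functional $F+W_2^2(\cdot,\bar\rho)/2\theta$ has a minimizer $\rho\in\mathcal X_M$.

Along the heat flow, $F$ decreases at least at the rate $\|\rho''\|_2^2$. The flow interchange estimate [MMS, Theorem 3.2] therefore gives

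$$\theta\|\rho''\|_2^2\le\int\bar\rho\log\bar\rho-\int\rho\log\rho.\tag{4.1}$$

Variation along smooth vector fields gives $\theta P[\rho]'=\rho\,(\mathsf T-x)$, where $\mathsf T$ is the optimal map from $\rho$ to $\bar\rho$. Hence, for $\varphi\in C_c^\infty$,

$$I[\rho]=\frac{W_2^2(\rho,\bar\rho)}{\theta^2},\qquad\Big|\int\varphi(\rho-\bar\rho)-\theta\int\varphi''P[\rho]\Big|\le\|\varphi''\|_\infty W_2^2(\rho,\bar\rho).\tag{4.2}$$

Starting from $h_0$, iterate with step $\tau$ to obtain $h^n$. For $t=(n-1)\tau+\theta$ with $0<\theta\le\tau$, put $\bar h_\tau(t)=h^n$, and let $\tilde h_\tau(t)$ be a minimizer with step $\theta$ starting from $h^{n-1}$. By (4.2), De Giorgi's identity [AGS, Theorem 3.1.4] reads

$$F[h^n]+\frac12\int_{(n-1)\tau}^{n\tau}\big(I[\bar h_\tau]+I[\tilde h_\tau]\big)\,dt=F[h^{n-1}].\tag{4.3}$$

Both interpolants satisfy $F\le F[h_0]$, and they are $O(\tau^{1/2})$ apart in $W_2$. Also
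$$W_2^2(\bar h_\tau(t),\bar h_\tau(t'))\le2F[h_0](|t-t'|+\tau).$$
So along a subsequence both converge in $L^1\cap L^\infty$, for every $t$, to some $h\in C([0,\infty);L^1)$ with $h(0)=h_0$ and $F[h(t)]\le F[h_0]$.

The entropies in (4.1) are bounded in terms of $E$. Summing (4.1) therefore bounds $\bar h_\tau$ in $L^2(0,t_1;H^2)$ for each $t_1$. Thus $\bar h_\tau\to h$ weakly in that space and, by interpolation, strongly in $L^2(0,t_1;H^1)$. Now (4.2) gives $h_t=P[h]_{yy}$.

Along a further subsequence, $F[\bar h_\tau(t)]\to F[h(t)]$ for almost every $t$. A bound on $I$ for either interpolant bounds it in $H^3$ on compact subsets of $\{h(t)>0\}$. Hence $I[h(t)]$ is at most the lower limit of each of $I[\bar h_\tau(t)]$ and $I[\tilde h_\tau(t)]$, whenever $h(t)\in H^2$. Summing (4.3) and applying Fatou's lemma gives the inequality in (1.4).

**(b), (c)** By (1.4), $F[h]$ agrees almost everywhere with a nonincreasing function. Here and below, upper bounds obtained for almost every time extend to every time, because $F$ is lower semicontinuous in $L^1$.

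Theorem 1 and (1.4) give $\frac d{dt}(F[h]/F_*)^{-5/3}\ge1$. Hence $F[h(t)]\le F_*t^{-3/5}$.

Since $P[h]=\frac32h_y^2+\frac\gamma4h^4-\frac12(h^2)_{yy}$, we have for $\varphi\in C_c^\infty$

$$\frac d{dt}\int\varphi h=\int\varphi''\Big(\frac32h_y^2+\frac\gamma4h^4\Big)-\frac12\int\varphi''''h^2.\tag{4.4}$$

By (2.2), $\int h^2\lesssim F[h]^{1/3}$, so the right side is integrable down to $t=0$. Taking for $\varphi$ cutoffs of $y$ and $y^2$ shows that the centre of mass is conserved and that

$$\sigma[h(t)]=\sigma_0+6\int_0^tF[h]\le\sigma_0+\sigma_*t^{2/5}.\tag{4.5}$$

It also shows that $\sigma_0$ is the second moment of the weak limit of $h(t)$ as $t\to0$. Consequently

$$\mathcal E[u_{0,0}]=t^{3/5}F[h]-F_*+\frac\lambda2\big(t^{-2/5}\sigma[h]-\sigma_*\big)\le\frac{\sigma_0}{10}t^{-2/5}.$$

For the initial trace $M\delta_0$ we have $\sigma_0=0$, so $u_{0,0}\equiv U$. ∎

## 5. The constant $\Lambda$

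For $V\in C^\infty[-\ell,\ell]$ put $\mathcal LV=(UV)''''-\gamma(U^2(UV)')'$. By (1.2),

$$\begin{aligned}\mathcal LV&=UV''''+4U'V'''+(6U''-\gamma U^3)V''+4\lambda xV'+\lambda V\\&=U^{-1}\big[(U^2V'')''-4(P_*V')'\big]+\lambda V.\end{aligned}\tag{5.1}$$

This is the linearized operator of [GI], in their symmetric form. We have $\mathcal L1=\frac15$, $\mathcal Lx=x$, and

$$Q(UV)=\int UV\mathcal LV=\int\big(U^2V''^2+4P_*V'^2+\lambda UV^2\big).\tag{5.2}$$

**Proposition 7.** There is a nonzero $V_2\in C^\infty[-\ell,\ell]$, orthogonal to $1$ and $x$ in $L^2(U\,dx)$, with $\mathcal LV_2=\Lambda V_2$. Moreover $31/15\le\Lambda\le3$, and $\Lambda=3$ if $\gamma=0$.

*Proof. The eigenfunction.* The space $H_0^2$ embeds compactly in $C^1$, and $g^2/U\lesssim\|g'\|_\infty^2$. So (1.5) has a minimizer $g$. Testing its equation with $U$ and $xU$ shows that the multipliers of the two linear constraints vanish. Thus
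$$g''''=\gamma(U^2g')'+\Lambda g/U.$$
Since $|g|/U\lesssim d^{-1/2}$, we get $g\in C^3[-\ell,\ell]$. If $g\in C^n$, then $g/U\in C^{n-2}$, and so $g\in C^{n+2}$. Hence $V_2=g/U$ is smooth.

*Upper bound.* Let $c=\sigma_*/M$ and $V=x^2-c$. Then $\mathcal LV=3V+2\gamma U^3+\text{const}$. Chebyshev's correlation inequality gives $\int UV\cdot U^3\le0$, so $\Lambda\le3$.

If $\gamma=0$, then $U=(\ell^2-x^2)^2/120$. In that case $\mathcal L$ has a complete system of polynomial eigenfunctions, with eigenvalues $(n+1)(n+2)(n+3)(n+4)/120$ as in [BW]. Thus $\Lambda=3$.

*Lower bound, step 1.* Let $\kappa=P_*/(\lambda U)$. We claim that $\kappa'\le-x/3$ on $(0,\ell)$.

Put $r=\sqrt U$, $\pi=P_*/r^3$ and
$$Z=U^2\pi'=-\lambda xr^3-3P_*r'.$$
Then $Z(0)=Z(\ell)=0$. From $P_*=-2r^3r''+\frac\gamma4r^8$ we obtain

$$Z'=P_*\Big(\frac32\pi-\frac\lambda\pi-\frac{3\gamma}8r^5\Big).$$

On a component of $\{Z>0\}$ in $(0,\ell)$, the bracket is strictly increasing, because $\pi$ increases and $r$ does not. So $Z'$ cannot pass from positive to negative values there. This is impossible, since $Z$ vanishes at both ends of the component. Hence $Z\le0$, and
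$$\kappa'=-x-\frac{2P_*r'}{\lambda r^3}\le-\frac x3.$$

*Step 2.* Let $R(x)=\int_x^\ell(y^2-c)U\,dy$. The function $\frac67x\kappa U-R$ vanishes at $0$ and $\ell$. Its derivative is $U(\frac67\kappa+\frac17x^2-c)$, and the bracket is nonincreasing by step 1. Hence $R\le\frac67x\kappa U$ on $(0,\ell)$.

We now use the Chernoff–Klaassen argument [K]. For $0<x<y$, Cauchy–Schwarz gives $(V(y)-V(x))^2\le(y^2-x^2)\int_x^yV'^2\frac{dz}{2z}$. If $\int_0^\ell UV=0$, it follows that

$$\int_0^\ell UV^2=\frac2M\iint_{0<x<y<\ell}(V(y)-V(x))^2U(x)U(y)\le\int_0^\ell\frac{R\,V'^2}{2z}\,dz\le\frac37\int_0^\ell\kappa UV'^2.$$

So the form $q(V)=\int_{-\ell}^\ell U(\kappa V'^2-\frac73V^2)$ is nonnegative whenever $V$ has zero $U$-mean on both half-intervals.

Choose an affine function $A$ such that $V_2+A$ has this property. Since $(\kappa U)'=-xU$, we have $q(V_2+A)=q(V_2)+q(A)$ and $q(A)\le0$. Hence $q(V_2)\ge0$, and (5.2) gives $\Lambda\ge\lambda(1+\frac{28}3)=\frac{31}{15}$. ∎

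## 6. An improved inequality near the profile

A function of small relative energy can have long tails and many detached droplets, so we cannot simply linearize. The next proposition isolates the effect of the mass outside $[-\ell,\ell]$.

**Proposition 8.** There are $\mathcal E_0\in(0,1)$ and $C$, depending only on $M$ and $\gamma$, with the following property. Let $u\in\mathcal X_M$ have $D=D[u]<\infty$ and $\mathcal E=\mathcal E[u]\le\mathcal E_0$, and put $\delta=\mathcal E^{1/12}$. Then

$$\sup_\Omega u\le C\delta^2,\qquad\int_\Omega(u'^2+uu''^2)\le C\delta D,\qquad P(\pm\ell)\le C\delta D.\tag{6.1}$$

If also $\int xu=0$ and $\sigma[u]=\sigma_*$, then

$$2\Lambda\,\mathcal E\le(1+C\delta)D+C\int_\Omega x^2u.\tag{6.2}$$

*Proof.* We may assume $\mathcal E>0$. Put $f=u-U$, and recall that $\mathcal E\lesssim D$ by Theorem 1. We argue near $-\ell$; the other side is symmetric.

**Step 1: the outer region.** Since $f(\pm\ell)\ge0$, (2.1) gives $f\ge-(2\mathcal Ed)^{1/2}$ on $(-\ell,\ell)$. So $u>U/2$ wherever $d\ge C_1\mathcal E^{1/3}$, for a suitable $C_1$. Let $\Omega'=\{d\le C_1\mathcal E^{1/3}\}\supset\Omega$.

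By (2.1), $\int_{\Omega'}u'^2\lesssim\mathcal E$. By (2.1) and (2.2), $u\lesssim\mathcal E^{2/3}$ on $\Omega$, and integrating $u'$ extends this bound to $\Omega'$. Therefore

$$\sup_{\Omega'}u\lesssim\mathcal E^{2/3},\qquad\int_{\Omega'}\big(u'^2+(1+x^2)(u+U)\big)\lesssim\mathcal E.\tag{6.3}$$

Using $P'=-uv$, we deduce

$$\int_{\Omega'}uv^2\lesssim D,\qquad\sup_{\Omega'}|P|\lesssim(\mathcal ED)^{1/2}\lesssim D.\tag{6.4}$$

For negative $y\in\Omega'$, integrating $Pu''$ by parts gives

$$\int_{-\infty}^yuu''^2=\Big[\frac16u'^3-Pu'+\frac\gamma4u^4u'\Big](y)-\int_{-\infty}^y(uvu'+\gamma u^3u'^2).$$

Hence

$$\int_{-\infty}^yuu''^2\lesssim|u'(y)|^3+D|u'(y)|+\mathcal E^{1/3}D.\tag{6.5}$$

**Step 2: large dissipation.** Suppose $D>\mathcal E^{3/4}$, so that $\mathcal E\le\mathcal E^{1/4}D$. Then (6.2) is immediate. By (6.3) there is $y\in(-\ell,-\ell+C_1\mathcal E^{1/3})$ with $|u'(y)|\lesssim\mathcal E^{1/3}$, and (6.1) follows from (6.3)–(6.5).

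From now on $D\le\mathcal E^{3/4}$. Put $\varepsilon=D^{1/2}$, so that $\mathcal E^{1/2}\lesssim\varepsilon\le\mathcal E^{3/8}$.

**Step 3: the main droplet extends to within $O(\varepsilon)$ of $\pm\ell$.** Let $K\ge1$, and take $\mathcal E_0$ so small that $K\varepsilon<C_1\mathcal E^{1/3}<\ell/2$. Let $J=(a,b)$ be the component of $\{u>U/2,\ d>K\varepsilon\}$ that contains $0$. Then $\mathbb R\setminus J\subset\Omega'$. On $J$,

$$v-\lambda x=f'''-\frac\gamma3(u^3-U^3)'.\tag{6.6}$$

Since $\|f\|_{H^1}\lesssim\varepsilon$, this gives $\int_Jd^2f'''^2\lesssim\varepsilon^2$. Interpolation on $[-\ell/2,\ell/2]$ gives $|f'(0)|+|f''(0)|\lesssim\varepsilon$. Integrating from $0$ and using Cauchy–Schwarz,

$$|f''|\lesssim\varepsilon d^{-1/2},\qquad|f'|\lesssim\varepsilon\qquad\text{on }\bar J,\tag{6.7}$$

with constants independent of $K$. At the point $a$, (6.7) and the bound on $P$ in (6.4) yield

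$$u'=\alpha d+O(d^2+\varepsilon),\qquad u''=\alpha+O(d+\varepsilon^{1/2}),\qquad uu''=\tfrac12u'^2+O(\varepsilon^2).$$

Since $K\varepsilon\le d(a)\le C_1\mathcal E^{1/3}$, both $u'(a)/(\alpha d(a))$ and $u(a)/U(a)$ equal $1+O(K^{-1}+\mathcal E^{3/16})$. Fix $K$ large and then $\mathcal E_0$ small. Then $u(a)>U(a)/2$, which forces $d(a)=K\varepsilon$. Thus

$$b=-a=\ell-K\varepsilon,\qquad u(a)\asymp\varepsilon^2,\qquad u'(a)\asymp\varepsilon.\tag{6.8}$$

**Step 4: proof of (6.1).** By (6.5) and (6.8), $\int_{-\infty}^auu''^2\lesssim\mathcal E^{1/3}D$. Hence

$$\int_{-\infty}^au'^2=uu'(a)-\int_{-\infty}^auu''\lesssim\varepsilon^3+\mathcal E^{1/2}(\mathcal E^{1/3}D)^{1/2}\lesssim\mathcal E^{1/6}D.\tag{6.9}$$

Let $a_1=a-2u(a)/u'(a)$, the zero of the tangent to $\sqrt u$ at $a$. By (6.8), $0<a-a_1\lesssim\varepsilon$.

Suppose that $P>\frac\gamma4u^4$ on all of $[a_1,a]$. Then $u>0$ there by Lemma 5, and $(\sqrt u)''=-\frac12u^{-3/2}(P-\frac\gamma4u^4)<0$. So $\sqrt u$ lies below its tangent at $a$, which contradicts $u(a_1)>0$.

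Hence some point $c$ with $|c+\ell|\lesssim\varepsilon$ satisfies $P(c)\le\frac\gamma4u(c)^4\lesssim\mathcal E^{8/3}$. The mass between $c$ and $-\ell$ is $O(\varepsilon\mathcal E^{2/3})$. By (6.4) and $P'=-uv$,

$$P(-\ell)\le C\mathcal E^{8/3}+C\varepsilon(\varepsilon\mathcal E^{2/3})^{1/2}\le C\mathcal E^{1/12}\varepsilon^2.$$

This proves (6.1).

**Step 5: proof of (6.2).** Let $g(x)=\int_{-\infty}^xf$. Since $\int f=\int xf=\int x^2f=0$, we have $\int g=\int xg=0$. By (6.3) and Fubini's theorem, $\int_{\mathbb R\setminus J}(1+|x|)|g|\lesssim\mathcal E$. Together with (6.3) and (6.8), this shows that the six numbers

$$g(\pm b),\qquad g'(\pm b),\qquad\int_Jg,\qquad\int_Jxg$$

are $O(\varepsilon^2)$.

These six functionals determine a polynomial of degree at most five, uniformly for $b\in[\ell/2,\ell]$. Indeed, $(b^2-x^2)^2(c_0+c_1x)$ has both moments zero only if $c_0=c_1=0$. Subtracting such a polynomial from $g$, we obtain $\tilde g\in H_0^2(J)$ with

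$$\int\tilde g=\int x\tilde g=0,\qquad\|\tilde g-g\|_{C^2(J)}\lesssim\varepsilon^2.$$

By (6.7), $|\tilde g''|\lesssim\varepsilon$, and hence $|\tilde g|\lesssim\varepsilon d^2$. Also $|u^{-1}-U^{-1}|\lesssim\varepsilon d^{-4}$ on $J$. Extending $\tilde g$ by zero and using (1.5),

$$\Lambda\int_J\frac{\tilde g^2}u\le Q(\tilde g)+O(\varepsilon^3).$$

Multiply (6.6) by $\tilde g$, integrate by parts, and apply Young's inequality:

$$Q(\tilde g)+O(\varepsilon^3)=\int_J(v-\lambda x)\tilde g\le\frac D{2\Lambda}+\frac\Lambda2\int_J\frac{\tilde g^2}u.$$

The last two estimates give $Q(\tilde g)\le D/\Lambda+O(\varepsilon^3)$.

In the first integral of (2.1), the interval $J$ contributes $\frac12Q(\tilde g)+O(\varepsilon^3)$. Its complement contributes $O(\mathcal E^{1/6}D)$, by (6.3), (6.8) and (6.9). The second integral is $O(\int_\Omega x^2u)$. This proves (6.2). ∎

## 7. The upper bounds in Theorem 3

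### 7.1 Weighted estimates

Let $u\in\mathcal X_M$ with $I[u]<\infty$, and let $\zeta\ge0$ be bounded together with its first two derivatives. Integration by parts gives

$$\int\zeta u'^2=-\int\zeta uu''+\frac12\int\zeta''u^2,$$

$$\int P(\zeta u)''=-\int\zeta(uu''^2+\gamma u^3u'^2)-\frac{11}3\int\zeta'uu'u''-\int\zeta''\Big(u^2u''+\frac13uu'^2-\frac\gamma5u^5\Big).$$

Call the last right side $\mathcal R_\zeta[u]$. Suppose that $\zeta+|\zeta'|+|\zeta''|\lesssim\omega$ for a weight $\omega$, and that $u\le\eta^2\lesssim1$ on $\{\omega>0\}$. Put

$$N=\int\omega u,\qquad A=\int\omega u'^2,\qquad B=\int\omega uu''^2.$$

By Cauchy–Schwarz,

$$\begin{aligned}\int\zeta u'^2&\lesssim\sqrt{NB}+\eta N,\\ \int\omega|P|&\lesssim\sqrt{NB}+A+\eta N,\\ \mathcal R_\zeta[u]&\le-\int\zeta uu''^2+C\eta\big(\sqrt{AB}+\sqrt{NB}+A+N\big).\end{aligned}\tag{7.1}$$

We first check that moments stay finite. Write $\langle y\rangle=(1+y^2)^{1/2}$ and take $\zeta=\omega=\langle y\rangle^k\langle y/n\rangle^{-k}$.

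The solution $h$ is bounded, by (2.2). Also $h_t\in L^2_{\rm loc}H^{-1}$, because $\|P_y\|_2^2\le\|h\|_\infty I[h]$. So the chain rule applies, and (7.1) with Young's inequality gives

$$\frac d{dt}\int\zeta\Big(h+\frac12h^2\Big)=\int\zeta''P+\mathcal R_\zeta[h]\le-\frac12B+CN,$$

uniformly in $n$. By Grönwall's lemma, (7.1) and monotone convergence,

$$\sup_{t\le t_1}\int\langle y\rangle^kh+\int_0^{t_1}\!\!\int\langle y\rangle^k(h_y^2+hh_{yy}^2)<\infty\qquad\text{for every }t_1.\tag{7.2}$$

By cutoff and dominated convergence, (7.2) justifies the computations below with weights that grow at most like $|x|^k$.

### 7.2 Rescaling by the second moment

Assume $y_0=0$. Following [DT, CT2, Bu], we rescale so that the second moment is constant:

$$L=\Big(\frac{\sigma[h(t)]}{\sigma_*}\Big)^{1/2},\qquad s=\int_0^tL^{-5}dt',\qquad u(s,x)=Lh(t,Lx).$$

Then $\int xu=0$, $\sigma[u]=\sigma_*$ and $\mathcal E=F[u]-F_*$. Put $z=F[u]/F_*\ge1$. From (4.5) and (1.4),

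$$\frac d{dt}L^5=z=1+\frac{\mathcal E}{F_*},\qquad u_s=P_{xx}+\lambda z\,(xu)_x.\tag{7.3}$$

From (1.4) and (2.3), in distributions,

$$\mathcal E_s\le3\lambda F_*z^2-I[u]=-D+\frac{3\lambda}{F_*}\mathcal E^2.\tag{7.4}$$

By Theorem 1, the middle expression is at most $3\lambda F_*(z^2-z^{8/3})\le-2\lambda\mathcal E$. Together with (7.3), this gives

$$\mathcal E(s)\le\mathcal E(0)e^{-2s/5},\qquad L^5\asymp1+t\asymp e^s.\tag{7.5}$$

We claim that

$$\mathcal E(s)+\int_{|x|>2\ell}|x|^{10\nu}u\lesssim e^{-2\nu s}.\tag{7.6}$$

For $k=2$ this follows from (7.5) and (2.1). Otherwise we lower $k$ if necessary and assume $k=10\nu>2$.

### 7.3 A Lyapunov functional

In this subsection $c$ and $C$ depend only on $M,\gamma,k$. We work at times when $\mathcal E\le\mathcal E_1$, for a small $\mathcal E_1(M,\gamma,k)\le\mathcal E_0$. Put

$$\beta=\max\{2,k-2\},\qquad\omega=|x|^\beta\mathbf 1_\Omega,\qquad\phi=\big(|x|^k-\ell^{k-\beta}|x|^\beta\big)_+ .$$

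Let $\zeta\ge0$ be smooth, zero on $[-\ell,\ell]$, and equal to $|x|^\beta$ for $|x|\ge2\ell$. Define

$$T=\int\phi u,\qquad S=\frac12\int\zeta u^2.$$

By (6.1), we may take $\eta=C\delta$ in (7.1). Since $\omega\lesssim\zeta+\mathbf 1_\Omega$, (6.1) and (7.1) give

$$B\lesssim\int\zeta uu''^2+\delta D,\qquad A\lesssim\sqrt{NB}+\delta(N+D),\qquad S\lesssim\delta N.\tag{7.7}$$

The weight $\phi$ satisfies $x\phi'=k\phi+(k-\beta)\ell^{k-\beta}\omega$. Its second derivative is a positive multiple of the Dirac masses at $\pm\ell$, plus a function that is $O(\omega)$. So the one-sided bound on $P(\pm\ell)$ in (6.1) suffices. Using $k\lambda=2\nu$, $z\ge1$, (7.1), (7.7) and Young's inequality,

$$T_s=\langle\phi'',P\rangle-\lambda z\int x\phi'u\le-2\nu T-cN+C(B+\delta D),$$

$$S_s=\mathcal R_\zeta[u]+\frac{\lambda z}2\int(\zeta-x\zeta')u^2\le-cB+C\delta(N+D).$$

By (7.4) and (6.2),

$$\mathcal E_s\le-(1-C\delta)D,\qquad D\ge2\Lambda(1-C\delta)\mathcal E-C_2N.$$

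Set $K_1=(C_2+1)/c$, $K_2=CK_1/c$ and $\mathcal G=\mathcal E+K_1T+K_2S$. The terms in $B$ cancel, and with a new constant $C'$,

$$\mathcal G_s\le-(2\Lambda-C'\delta)\mathcal E-2\nu K_1T-(1-C'\delta)N\le-(2\nu-C'\delta)\mathcal G.$$

The last step uses $\nu\le\Lambda$, $S\lesssim\delta N$ and the smallness of $\mathcal E_1$.

By (7.5), the condition $\mathcal E\le\mathcal E_1$ holds for large $s$, and $\int_0^\infty\delta\,ds\le30\,\mathcal E(0)^{1/12}$. By (7.2), $\mathcal G$ is bounded on bounded time intervals. Hence $\mathcal G\lesssim e^{-2\nu s}$, which proves (7.6). We have also shown that

$$\mathcal G(s)\le C\,\mathcal G(0)\,e^{-2\nu s}\qquad\text{if }\mathcal E(0)\le\mathcal E_1.\tag{7.8}$$

### 7.4 Conclusion

By (7.3), (7.5) and (7.6), $\frac d{dt}L^5=1+O((1+t)^{-2\nu})$. If $2\nu>1$, then $L^5=t+t_0+O(t^{1-2\nu})$ for some $t_0$. If $2\nu\le1$, then $L^5=t+O(t^{1-2\nu}\log t)$, and we take $t_0=0$.

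In both cases $\theta:=(t+t_0)^{1/5}/L=1+O(t^{-\nu})$. Since $u_{0,t_0}=\theta u(\theta\,\cdot)$,

$$\mathcal E[u_{0,t_0}]=\theta^3\mathcal E[u]+F_*\Big(\theta^3+\frac32\theta^{-2}-\frac52\Big).\tag{7.9}$$

The right side is $O(\mathcal E[u]+(\theta-1)^2)=O(t^{-2\nu})$. Replacing $t_0$ by $0$ changes $\theta$ by $O(t^{-1})$, which gives the second estimate. ∎

## 8. Optimality in Theorem 3

We keep the notation of §7.2. Translating $u$ increases $\mathcal E$. Minimizing (7.9) over $\theta>0$ gives
$$\tfrac52F_*\big((1+\mathcal E[u]/F_*)^{2/5}-1\big)\gtrsim\mathcal E[u].$$
So a lower bound for $\mathcal E[u]$ holds for every choice of centre and scale, even a time-dependent one.

**The exponent $1$.** For $h=(t+1)^{-1/5}U((t+1)^{-1/5}y)$, formula (7.9) gives $\mathcal E[u_{0,0}]\asymp t^{-2}$.

**The exponent $\Lambda$.** Choose $\Psi\in C_c^\infty(\mathbb R)$ with $\Psi'=V_2$ on $[-\ell,\ell]$. The functions $1,x,x^2,\Psi$ are linearly independent there. So there is $f_0\in C_c^\infty(-\ell,\ell)$ orthogonal to $1,x,x^2$ with $\int\Psi f_0=1$.

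Take the compactly supported datum $h_0=U+\varepsilon f_0$, with $\varepsilon>0$ small. Then $L(0)=1$ and $T(0)=S(0)=0$. Applying (7.8) with $k=10\Lambda$ gives $\mathcal E(s)\le C\varepsilon^2e^{-2\Lambda s}$, with $C$ independent of $\varepsilon$.

Let $f=u-U$ and $\mathsf a(s)=\int\Psi f$. Test (7.3) with $\Psi$, write the result in the form (4.4), and expand around $U$. By (1.3),

$$\mathsf a_s=\int\psi f+O(\mathcal E),\qquad\psi=-3(\Psi''U')'+\gamma U^3\Psi''-U\Psi''''-\lambda x\Psi'.$$

The function $\psi$ is bounded. On $(-\ell,\ell)$, (1.2) and (5.1) give $\psi'=-\mathcal LV_2=-\Lambda\Psi'$. Since $\int f=0$ and $\int_\Omega u\lesssim\mathcal E$, we obtain $\mathsf a_s=-\Lambda\mathsf a+O(\mathcal E)$.

Therefore $e^{\Lambda s}\mathsf a(s)=\varepsilon+O(\varepsilon^2)$, uniformly in $s$. For small $\varepsilon$ it follows that $\mathcal E\gtrsim\mathsf a^2\gtrsim t^{-2\Lambda}$ as $t\to\infty$.

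**The exponent $k/10$, for $2\le k\le10\Lambda$.** Take
$$h_0=c\,\langle y\rangle^{-k-1}\log^{-2}(2+y^2),$$
normalized to mass $M$. Its $k$-th moment is finite.

Fix a large $t_1$ and put $R=2\ell L(t_1)\asymp t_1^{1/5}$. Since $L$ increases, (7.6) gives $\int_{|y|>R}h(t)\lesssim R^{-k}$ for all $t\le t_1$. By (2.2) and Theorem 2,

$$\int_{|y|>R}h(t)^2\lesssim R^{-4k/3}t^{-1/5}.$$

Let $\chi$ be smooth, even and convex, zero on $[-1,1]$ and positive for $|x|\ge2$, with $\chi''$ compactly supported. Use $\varphi=\chi(y/R)$ in (4.4) and drop the nonnegative term:

$$\int\chi(y/R)\,h(t_1)\ge\int\chi(y/R)\,h_0-CR^{-4}R^{-4k/3}t_1^{4/5}\gtrsim\frac{R^{-k}}{\log^2R}.$$

The left side is at most $C\int_\Omega x^2u\lesssim\mathcal E$. Hence $\mathcal E\gtrsim t^{-k/5}(\log t)^{-2}$ for large $t$. This completes the proof of Theorem 3. ∎

## 9. Proof of Corollary 4

In [GI], $Y=e^{s/5}(x+V)$ with $s=\log(t+1)$, and $h(t,Y)=U/Y_x$. Equation (1.1) becomes $V_s+\mathcal LV=\mathcal N[V]$. We use the following results of [GI].

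* For each $j$, $|V|_j+|V_s|_j\lesssim e^{-s/5}$ for large $s$ (Theorem 2.2).
* The operator $\mathcal L$ is positive and self-adjoint in $L^2(U\,dx)$, and $\|\mathcal L^nV\|_{L^2(U)}\asymp|V|_{4n}$ (Lemmas 3.5–3.7).
* $\|\partial_x^nV\|_\infty\lesssim|V|_{2n+4}$ (Lemma 4.1).
* $|\mathcal N[V]|_j\lesssim|V|_{j+6}^2$ when $|V|_{j+6}$ is small (Proposition 4.2).

For large times, $h$ is therefore a classical solution up to the contact lines. It vanishes quadratically there, and $Y_t=v(Y)$. So (1.4) holds, with equality. After a shift in time, $h$ is an energy solution with compactly supported datum, and Theorem 3 applies with $\nu=\Lambda$.

Put $\tau=\log(t+t_0)$ and $\tilde V=e^{-\tau/5}(Y-y_0)-x$. By translation invariance in $t$ and $y$, $\tilde V_\tau+\mathcal L\tilde V=\mathcal N[\tilde V]$. The monotone map $x+\tilde V$ pushes $U$ to $u_{y_0,t_0}$, so

$$\|\tilde V\|_{L^2(U)}=W_2(u_{y_0,t_0},U)\lesssim e^{-\Lambda\tau}.$$

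Each $|\tilde V|_j$ is bounded for large $\tau$. The interpolation inequality $\|\mathcal L^n\tilde V\|\le\|\tilde V\|^{2/3}\|\mathcal L^{3n}\tilde V\|^{1/3}$ then gives $|\tilde V|_j\lesssim e^{-2\Lambda\tau/3}$ for every $j$. Hence $|\mathcal N[\tilde V]|_j\lesssim e^{-4\Lambda\tau/3}$ for every $j$.

Duhamel's formula in $L^2(U\,dx)$ now yields

$$\|\mathcal L^n\tilde V(\tau)\|\le\|\mathcal L^ne^{-\mathcal L}\|\,\|\tilde V(\tau-1)\|+\int_{\tau-1}^\tau\|\mathcal L^n\mathcal N[\tilde V]\|\lesssim e^{-\Lambda\tau}.$$

This is the claim. ∎
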